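\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}

\title[Relative dynamical degrees via a B\'ezout inequality]{Relative dynamical degrees of correspondences via a B\'ezout inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be possibly singular projective varieties over an algebraically closed field of any characteristic, and let $\pi:X\to Y$ be a dominant rational map semi-conjugating two dominant correspondences $f$ and $g$. We give a short proof of Truong's theorem on the relative dynamical degrees $\lambda_p(f|\pi)$: existence, birational invariance, log-concavity, the product formula, and computation on numerical classes. The diagonal of $X\times X$ is a component of the zero set of $\dim(X)$ explicit equations. Imposing them on a product of two graphs shows that a matrix of mixed degrees of $f^n$ is submultiplicative, and the semi-conjugacy makes this matrix triangular. Its corner entry gives the existence of $\lambda_p(f|\pi)$, and its diagonal gives the product formula. No alterations, Chow-type moving lemma or reverse Khovanskii--Teissier inequality are needed.
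\end{abstract}

\maketitle

\section{Introduction}

Dynamical degrees record how fast the iterates of a selfmap enlarge subvarieties. For a dominant meromorphic selfmap $f$ of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$, they are the numbers
\begin{equation}\label{EqKahler}
\lambda_p(f)=\lim_{n\to\infty}\Big(\int_X(f^n)^*(\omega^p)\wedge\omega^{k-p}\Big)^{1/n},\qquad 0\leq p\leq k.
\end{equation}
When $f$ is holomorphic, the logarithm of the largest one is the topological entropy, by Gromov \cite{gromov} and Yomdin \cite{yomdin}.

Since $(f^n)^*$ and $(f^*)^n$ may differ, the convergence in \eqref{EqKahler} needs proof. It is due to Russakovskii and Shiffman \cite{rs} for projective spaces, and to Dinh and Sibony \cite{ds1,ds2} in general; the latter authors also treated correspondences \cite{ds3}. For a map preserving a fibration, Dinh and Nguyen \cite{dn} introduced relative dynamical degrees. They proved a product formula, which recovers $\lambda_p(f)$ from the relative degrees and the degrees of the map on the base (see also \cite{dnt}). Truong \cite{truong} extended this theory to correspondences on singular varieties in any characteristic. Our aim is a short and elementary proof of his main theorem.

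{\bf Notation.} The ground field $K$ is algebraically closed. Varieties are projective, reduced and irreducible, and divisors are Cartier. The projections of a product are written $\pr_i$, and $\beta\times\alpha$ stands for $\pr_1^*\beta\cdot\pr_2^*\alpha$. A dominant correspondence $f:X\to X'$ is a non-zero effective cycle $\Gamma_f$ of dimension $\dim(X)$ on $X\times X'$, each component of which maps onto both factors. It is irreducible if $\Gamma_f$ is a multiple of one variety. Sums and multiples are those of cycles, and composition is recalled in Section~\ref{SecCorr}. A semi-conjugacy $\pi:(X,f)\to(Y,g)$ is a dominant rational map with $\pi\circ f=g\circ\pi$, where $f$ and $g$ are dominant self-correspondences of $X$ and $Y$.

Truong's proof passes to smooth varieties by de Jong's alterations, and there controls strict transforms of cycles by Roberts' form of Chow's moving lemma. For rational maps, Dang \cite{dang} found another proof, based on numerical cycles on normal varieties and on an extension of Siu's inequality to higher codimension. Jiang and Li \cite{jl} deduce the submultiplicativity of degrees in a few lines from the reverse Khovanskii--Teissier inequality, which they prove with multipoint Okounkov bodies; Hu and Xiao \cite{hx} prove that inequality with Lorentzian polynomials. Recently Abboud and Xie \cite{ax}, working with Dang's intersection theory, identified relative degrees with the degrees of a twisted map of the generic fibre and simplified the proof of the product formula for rational maps.

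We will prove the theorem in the following form.

\begin{theorem}\label{Main}
Let $\pi:(X,f)\to(Y,g)$ be a semi-conjugacy, where $\dim(X)=k$ and $\dim(Y)=l$. One can attach to it numbers $\lambda_p(f|\pi)\geq1$ for $0\leq p\leq k-l$, written $\lambda_p(f)$ when $Y$ is a point, so that the following hold.

1) {\bf The regular case.} Suppose that $\pi$ is a morphism. For any ample divisors $\omega_X,H$ on $X$ and $\omega_Y$ on $Y$,
\[
\lambda_p(f|\pi)=\lim_{n\to\infty}\Big(\pr_1^*\big(\pi^*\omega_Y^l\cdot H^{k-l-p}\big)\cdot\pr_2^*\omega_X^p\cdot\Gamma_{f^n}\Big)^{1/n}.
\]
For smooth $X$, this intersection number is the degree of $(f^n)^*(\omega_X^p)\cdot\pi^*(\omega_Y^l)$ with respect to $H$.

2) {\bf Birational invariance.} Let $\pi_i:(X_i,f_i)\to(Y_i,g_i)$ for $i=1,2$, $\varphi:(X_2,f_2)\to(X_1,f_1)$ and $\psi:(Y_2,g_2)\to(Y_1,g_1)$ be semi-conjugacies with $\pi_1\circ\varphi=\psi\circ\pi_2$. If $\varphi$ and $\psi$ are generically finite, then $\lambda_p(f_1|\pi_1)=\lambda_p(f_2|\pi_2)$ for every $p$.

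3) {\bf Log-concavity.} If $f^n$ is irreducible for infinitely many $n$, for instance if $f$ is a rational map, then
\[
\lambda_{p-1}(f|\pi)\,\lambda_{p+1}(f|\pi)\leq\lambda_p(f|\pi)^2,\qquad 0<p<k-l.
\]

4) {\bf Product formula.} If $g^n$ is irreducible for infinitely many $n$, then for $0\leq p\leq k$
\[
\lambda_0(g)\,\lambda_p(f)=\max_{0\leq j\leq l,\ 0\leq p-j\leq k-l}\lambda_j(g)\,\lambda_{p-j}(f|\pi).
\]
This applies when $g=ag'$ for a positive integer $a$ and a rational map $g'$. In that case $\lambda_0(g)=a$ and $\lambda_j(g)=a\lambda_j(g')$.

5) {\bf Numerical classes.} Suppose that $X$ is smooth, and let $N^p_{\mathbb R}(X)$ be the space of real cycles of codimension $p$ modulo numerical equivalence. For any norm on this space, the operator norms of the pullbacks satisfy $\lambda_p(f)=\lim_{n\to\infty}\|(f^n)^*\|^{1/n}$.
\end{theorem}

{\bf Remark.} Theorem 1.1 of \cite{truong} is this statement with additional hypotheses: $X$ is smooth in 1), $\varphi$ is birational in 2), and $Y$ is smooth and $g=ag'$ in 4). The argument below has no use for them. In particular, the inequalities in Theorems 1.2 and 1.3 of \cite{truong} are equalities. (We follow the numbering of the arXiv version.)

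{\bf Main idea for the proof of Theorem \ref{Main}.}
We may take $\pi$ to be a morphism. Let $\omega$ be a hyperplane section of $X$, and $\eta$ the pullback of a hyperplane section of $Y$. The graph of $f'\circ f$ is obtained from $\Gamma_f\times\Gamma_{f'}\subset X^4$ by setting the two middle points $x,x'$ equal. We do this with $k$ equations, of which the first $l$ come from the condition $\pi(x)=\pi(x')$. Unwanted components appear, but they are effective, so discarding them costs only an inequality. Consequently the matrix of mixed degrees
\[
M(f)_{ij}=\big(\eta^{l-i}\omega^{k-l-p+i}\times\eta^j\omega^{p-j}\big)\cdot\Gamma_f
\]
satisfies $M(f'\circ f)\leq2^kM(f)M(f')$ entry by entry. The image of $\Gamma_{f^n}$ in $Y\times Y$ has dimension $l$, and so $M(f^n)$ is triangular. Hence each diagonal entry is submultiplicative on its own, and the entry $M(f^n)_{00}$ is the relative degree in 1). Furthermore, the whole matrix grows at the same rate as its diagonal, and this is the product formula.

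\begin{remark}
We indicate what is borrowed and what has been simplified.

1) Bounding the diagonal by a positive class is an idea shared by \cite{ds1}, \cite{dnt}, \cite[Lemma 4.1]{truong} and \cite{dang}. Mixed degrees, and estimates of the same shape as Lemma~\ref{LemKey}, go back to \cite{dn}. Those estimates concern general currents or cycle classes, and are obtained by regularisation, by a moving lemma or by Siu's inequality.

2) The simplification has two sources. First, we pull the diagonal back only to $\Gamma_f\times\Gamma_{f'}$. This is flat over the generic point of the diagonal, so nothing has to be moved and singularities play no role. It suffices to cut by one hypersurface at a time, as in the classical proof of B\'ezout's inequality (cf.\ \cite[Example 12.3.1]{fulton}). Second, one triangular matrix replaces the separate arguments for absolute degrees, for relative degrees and for the product formula.

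3) The lemmas of Section~\ref{SecCycles} are not new. Lemma~\ref{LemKodaira} is a form of Kodaira's lemma. Lemma~\ref{LemHodge}, used only for part 3), is proved by the usual count of sections behind Siu's bigness criterion \cite[Theorem 2.2.15]{lazarsfeld}, carried out on a surface. The classes used for part 5) are among the pliant classes of Fulger and Lehmann \cite{fl}; Dang \cite{dang} uses the related basepoint free classes for the same purpose.
\end{remark}

{\bf Organisation of the paper.} Sections~\ref{SecCycles} and \ref{SecCorr} contain the preliminaries on cycles and on correspondences. The B\'ezout inequality is proved in Section~\ref{SecKey}, and Theorem~\ref{Main} in Section~\ref{SecProof}. Section~\ref{SecExt} compares our definition with Truong's and shows that part 4) needs a hypothesis on $g$.

\section{Algebraic cycles}\label{SecCycles}

\subsection{Intersection with divisors}
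We use the basic properties of pushforward, flat pullback and intersection with divisors \cite[Chapters 1 and 2]{fulton}, none of which requires smoothness or normality. A divisor is \emph{free} if its line bundle is globally generated. A \emph{free monomial} of degree $d$ is a product of $d$ free divisors. Its intersection number with an effective $d$-cycle is a non-negative integer.

Write $A\preceq B$ if $mB-A$ is linearly equivalent to an effective divisor (possibly zero) for some $m\geq1$. This relation survives pullback by a surjective morphism of varieties, with the same $m$. For monomials, $\preceq$ is meant factor by factor.

\begin{lemma}\label{LemKodaira}
Let $Z$ be a variety of dimension $d$.

a) If $\tau:Z\to Z'$ is a generically finite surjective morphism and $H$ is ample on $Z'$, then $A\preceq\tau^*H$ for every divisor $A$ on $Z$.

b) If $A_i,B_i$ are free and $m_iB_i-A_i$ is linearly equivalent to an effective divisor for $1\leq i\leq d$, then $A_1\cdots A_d\leq m_1\cdots m_d\,(B_1\cdots B_d)$.
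\end{lemma}

\begin{proof}
a) The coherent sheaf $\tau_*\mathcal O(-A)$ is non-zero, since $\tau$ is finite over a dense open set. So its twist by $mH$ has a non-zero section for large $m$.

b) Replace $A_i$ by $m_iB_i$, one index at a time. Each step adds the intersection number of a free monomial with an effective divisor.
\end{proof}

\subsection{A weak Hodge index inequality}
The next inequality holds without the factor $2$, by the Hodge index theorem. That factor will do no harm, and allowing it permits a direct proof.

\begin{lemma}\label{LemHodge}
On a variety of dimension $k\geq2$, let $A,B$ be free divisors and $\gamma$ a free monomial of degree $k-2$. Then $(A^2\cdot\gamma)(B^2\cdot\gamma)\leq2(A\cdot B\cdot\gamma)^2$.
\end{lemma}

\begin{proof}
We may assume that all the divisors are very ample: replace each $D$ by $sD+H$ with $H$ very ample, and let $s\to\infty$. A general hyperplane section of a variety of dimension at least $2$ is reduced and irreducible \cite[Th\'eor\`eme 6.3]{jouanolou}. So we may assume that the variety is a surface $S$ and that $B$ is an integral curve on it. For $i\geq0$, restriction to $B$ gives
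\[
h^0(S,mA-iB)-h^0(S,mA-(i+1)B)\leq h^0(B,mA-iB)\leq h^0(B,mA).
\]
Fix a rational number $t$ with $0<t<A^2/(2A\cdot B)$. If $m$ is large and $tm$ is an integer, summing over $0\leq i<tm$ and using Hilbert polynomials gives
\begin{align*}
h^0(S,mA-tmB)&\geq h^0(S,mA)-tm\,h^0(B,mA)\\
&=m^2\big(A^2/2-tA\cdot B\big)+O(m)>0.
\end{align*}
Hence $(A-tB)\cdot B\geq0$. Now let $t$ tend to $A^2/(2A\cdot B)$.
\end{proof}

\subsection{Cycles on smooth varieties}\label{SubSmooth}
This subsection serves part 5) only. For smooth $X$ of dimension $k$, the spaces $N^p_{\mathbb R}(X)$ and $N^{k-p}_{\mathbb R}(X)$ are finite dimensional and dual to each other \cite[Example 19.1.4]{fulton}. We need three more textbook facts.
\begin{enumerate}
\item[(i)] The Chow group $A^p(X)\otimes\mathbb Q$ is spanned by the components $\ch_p(E)$ of Chern characters of vector bundles \cite[Example 15.2.16]{fulton}.
\item[(ii)] The Chow groups of a Grassmannian are spanned by Schubert classes. If $\sigma$ is a Schubert class of codimension $p$ and $h$ is the Pl\"ucker hyperplane class, then $h^p-\sigma$ is effective, by Pieri's formula \cite[Section 14.7]{fulton}.
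\item[(iii)] On a product of Grassmannians, effective cycles of complementary dimensions have non-negative intersection number, because general translates meet properly \cite{kleiman}.
\end{enumerate}

\begin{lemma}\label{LemGrass}
The space $N^p_{\mathbb R}(X)$ is spanned by the classes $u^*\sigma$, where $u$ is a morphism from $X$ to a Grassmannian and $\sigma$ is a Schubert class of codimension $p$.
\end{lemma}

\begin{proof}
The class $\ch_p(E(m))$ is a polynomial in $m$, so $\ch_p(E)$ is a linear combination of its values at large $m$. For large $m$ the bundle $E(m)$ is globally generated, and is therefore pulled back from a Grassmannian. Apply (i) and (ii).
\end{proof}

\section{Correspondences}\label{SecCorr}

\subsection{Composition and semi-conjugacies}
Composition is additive in each argument, so it is enough to describe it for $f:X\to X'$ and $f':X'\to X''$ whose graphs are varieties $\Gamma$ and $\Gamma'$. By generic flatness, $\Gamma$ and $\Gamma'$ are flat over a dense open set $U\subset X'$. Take the cycle of the scheme $\Gamma\times_U\Gamma'$, close it up in $\Gamma\times\Gamma'$, and push it forward to $X\times X''$. The result is $\Gamma_{f'\circ f}$. By flatness, every component of $\Gamma\times_U\Gamma'$ dominates $\Gamma$ and $\Gamma'$, so $f'\circ f$ is dominant and independent of $U$.

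This is the usual rule $(f'\circ f)(x)=f'(f(x))$ for general $x$, with points counted with their multiplicities. It is associative and depends only on dense open sets. In particular, correspondences and semi-conjugacies can be carried over to any birational model.

\begin{lemma}\label{LemImage}
Let $\pi:(X,f)\to(Y,g)$ be a semi-conjugacy which is a morphism. Then $\pi\times\pi$ maps each component of $\Gamma_{f^n}$ onto a component of $\Gamma_{g^n}$. If $\pi$ is generically finite, then $(\pi\times\pi)_*\Gamma_{f^n}=\deg(\pi)\,\Gamma_{g^n}$.
\end{lemma}

\begin{proof}
The identity $\pi\circ f^n=g^n\circ\pi$ says that $(\id\times\pi)_*\Gamma_{f^n}$ is the closure of the flat pullback $(\pi\times\id)^*(\Gamma_{g^n}|_{U\times Y})$, for a small dense open set $U\subset Y$. The map $\id\times\pi$ contracts no component of $\Gamma_{f^n}$, since each dominates the first factor. Both claims follow on applying $\pi\times\id$.
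\end{proof}

\subsection{Mixed degrees}
Let $f$ be a dominant self-correspondence of $X$, where $\dim(X)=k$. For free monomials $\alpha,\beta$ on $X$ of degrees $p$ and $k-p$, put
\[
\langle\beta,\alpha\rangle_f=(\beta\times\alpha)\cdot\Gamma_f\geq0.
\]
If $X$ is smooth, the same formula defines $\langle\beta,\alpha\rangle_f$ for arbitrary classes of codimensions $k-p$ and $p$. It then equals $f^*(\alpha)\cdot\beta$, where $f^*(\alpha)=(\pr_1)_*(\pr_2^*\alpha\cdot\Gamma_f)$.

\begin{lemma}\label{LemCompare}
If $\alpha\preceq\alpha'$ and $\beta\preceq\beta'$ are free monomials, then $\langle\beta,\alpha\rangle_f\leq C\langle\beta',\alpha'\rangle_f$ with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Each component of $\Gamma_f$ maps onto both factors, so the relations $\preceq$ pull back to it with the same integers $m_i$. Apply Lemma~\ref{LemKodaira}\,b).
\end{proof}

\section{Strict pullback of the diagonal and degrees of compositions}\label{SecKey}

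In this section $\pi:X\to Y$ is a surjective morphism, $\dim(X)=k$, $\dim(Y)=l$ and $e=k-l$. Fix projective embeddings of $X$ and $Y$, with hyperplane classes $\omega$ and $\omega_Y$, and put $\eta=\pi^*\omega_Y$. Let $\Delta\subset X\times X$ be the diagonal.

\subsection{Cutting out the diagonal}

\begin{lemma}\label{LemFlag}
There are varieties $X\times X=T_0\supset T_1\supset\dots\supset T_k=\Delta$ and effective divisors $D_1,\dots,D_k$ on $X\times X$ such that $T_{i-1}\not\subset D_i$, the variety $T_i$ is a component of $T_{i-1}\cap D_i$, and
\[
D_i\sim\pr_1^*\eta+\pr_2^*\eta\quad(i\leq l),\qquad D_i\sim\pr_1^*\omega+\pr_2^*\omega\quad(i>l).
\]
\end{lemma}

\begin{proof}
For $(x,x')\in X\times X$, let $x_a,x'_a,y_a,y'_a$ be the homogeneous coordinates of $x,x',\pi(x),\pi(x')$. The sections $y_ay'_b-y_by'_a$ of $\pr_1^*\eta+\pr_2^*\eta$ have common zero set $X\times_YX$. The sections $x_ax'_b-x_bx'_a$ of $\pr_1^*\omega+\pr_2^*\omega$ have common zero set $\Delta$.

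Suppose that $T_{i-1}$ has been constructed, contains $\Delta$, and has dimension $2k-i+1$, where $1\leq i\leq k$. Then $\pr_1$ maps it onto $X$, with general fibre of dimension $k-i+1$. If $i\leq l$, this exceeds the dimension $e$ of the general fibre of $X\times_YX\to X$, so some section of the first kind does not vanish identically on $T_{i-1}$. If $i>l$, the same is true of some section of the second kind, because $T_{i-1}\neq\Delta$. Let $D_i$ be the divisor of that section, and let $T_i$ be a component of $T_{i-1}\cap D_i$ containing $\Delta$. It has dimension $2k-i$. In particular $T_k=\Delta$.
\end{proof}

\subsection{The B\'ezout inequality}
Fix $0\leq p\leq k$. Let $J$ be the set of integers $j$ with $0\leq j\leq l$ and $0\leq p-j\leq e$. For $j\in J$ define free monomials of degrees $p$ and $k-p$ by
\[
\alpha_j=\eta^j\omega^{p-j},\qquad\beta_j=\eta^{l-j}\omega^{e-p+j}.
\]

\begin{lemma}\label{LemKey}
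Let $f,f'$ be dominant self-correspondences of $X$, and let $\alpha,\beta$ be free monomials of degrees $p$ and $k-p$. Then
\[
\langle\beta,\alpha\rangle_{f'\circ f}\leq2^k\sum_{j\in J}\langle\beta,\alpha_j\rangle_f\,\langle\beta_j,\alpha\rangle_{f'}.
\]
\end{lemma}

\begin{proof}
Both sides are additive in $f$ and in $f'$, so we may assume that the graphs are varieties $\Gamma$ and $\Gamma'$. Let $\rho:\Gamma\times\Gamma'\to X\times X$ be the projection to the two middle factors of $X^4$. With $U$ as in the definition of $f'\circ f$, the map $\rho$ is flat of relative dimension $0$ over $U\times U$. This open set meets $\Delta$, and hence meets every $T_i$ of Lemma~\ref{LemFlag}. Let $Z_i$ be the closure in $\Gamma\times\Gamma'$ of the flat pullback of the cycle $T_i\cap(U\times U)$. Then $Z_0=\Gamma\times\Gamma'$. Moreover $Z_k$ is the closure of the cycle of $\Gamma\times_U\Gamma'$, so its pushforward to the two outer factors is $\Gamma_{f'\circ f}$.

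By flatness, each component of $Z_{i-1}$ dominates $T_{i-1}$, and so is not contained in $\rho^{-1}(D_i)$. Thus $\rho^*D_i\cdot Z_{i-1}$ is a well-defined effective cycle. Over $U\times U$ it is the flat pullback of $D_i\cdot T_{i-1}$ \cite[Lemmas 1.7.1 and 1.7.2]{fulton}, and $D_i\cdot T_{i-1}\geq T_i$. Taking closures, we get an inequality of cycles
\[
Z_i\leq\rho^*D_i\cdot Z_{i-1}.
\]
Put $\gamma=\pr_1^*\beta\cdot\pr_4^*\alpha$. Since $\gamma$ and the $D_i$ are free,
\begin{align*}
\langle\beta,\alpha\rangle_{f'\circ f}=\gamma\cdot Z_k&\leq\gamma\cdot\rho^*D_k\cdot Z_{k-1}\leq\dots\leq\gamma\cdot\rho^*D_k\cdots\rho^*D_1\cdot Z_0\\
&=\gamma\cdot(\pr_2^*\eta+\pr_3^*\eta)^l\cdot(\pr_2^*\omega+\pr_3^*\omega)^e\cdot(\Gamma\times\Gamma').
\end{align*}
Expand the last expression into $2^k$ terms. A term vanishes unless $k$ of its divisors come from $\Gamma$ and $k$ from $\Gamma'$. In that case it equals $\langle\beta,\alpha_j\rangle_f\langle\beta_j,\alpha\rangle_{f'}$, where $j\in J$ is the exponent of $\pr_2^*\eta$.
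\end{proof}

\section{Proofs of the main results}\label{SecProof}

We first construct the degrees and prove part 1) of Theorem~\ref{Main} when $\pi$ is a morphism. We then pass to rational $\pi$ and prove the other parts. The letter $C$ denotes positive constants independent of $n$.

\subsection{The case where $\pi$ is a morphism}\label{SubRegular}
Inequalities between matrices are meant entrywise, and $|A|$ is the sum of the absolute values of the entries of $A$.

\begin{lemma}\label{LemTriangular}
Let $(A_n)_{n\geq1}$ be lower triangular matrices with non-negative entries such that $A_{n+m}\leq A_nA_m$ for all $n,m$. Then the limits $\mu_j=\lim(A_n)_{jj}^{1/n}$ and $\mu=\lim|A_n|^{1/n}$ exist, and $\mu=\max_j\mu_j$.
\end{lemma}

\begin{proof}
We have $(A_nA_m)_{jj}=(A_n)_{jj}(A_m)_{jj}$ and $|A_nA_m|\leq|A_n||A_m|$. So the sequences $(A_n)_{jj}$ and $|A_n|$ are submultiplicative, and the limits exist by Fekete's lemma. Clearly $\mu\geq\mu_j$. For fixed $m$ we have $A_{mn}\leq(A_m)^n$. Hence $\mu^m$ is at most the spectral radius of $A_m$, which is $\max_j(A_m)_{jj}$. Take $m$-th roots and let $m\to\infty$.
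\end{proof}

Let $\pi:(X,f)\to(Y,g)$ be a semi-conjugacy which is a morphism. In the notation of Section~\ref{SecKey}, put
\[
M(f)=\big(\langle\beta_i,\alpha_j\rangle_f\big)_{i,j\in J},\qquad\deg_p(f)=\langle\omega^{k-p},\omega^p\rangle_f,
\]
and, when $p\leq e$,
\[
\deg_p(f|\pi)=\langle\eta^l\omega^{e-p},\omega^p\rangle_f=M(f)_{00}.
\]
If $Y$ is a point, then $\deg_p(f|\pi)=\deg_p(f)$.

\begin{theorem}\label{ThmLimits}
The limits $\mu_j=\lim M(f^n)_{jj}^{1/n}$ for $j\in J$ and $\lambda_p(f):=\lim\deg_p(f^n)^{1/n}$ exist, and
\begin{equation}\label{EqMax}
\lambda_p(f)=\max_{j\in J}\mu_j.
\end{equation}
In particular, for $p\leq e$ the limit $\lambda_p(f|\pi):=\lim\deg_p(f^n|\pi)^{1/n}=\mu_0$ exists. It is at least $1$.
\end{theorem}

\begin{proof}
By the projection formula,
\begin{equation}\label{EqPush}
M(f^n)_{ij}=(\omega_Y^{l-i}\times\omega_Y^j)\cdot(\pi\times\pi)_*\big((\omega^{e-p+i}\times\omega^{p-j})\cdot\Gamma_{f^n}\big).
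\end{equation}
By Lemma~\ref{LemImage}, the pushforward here is a class of dimension $l-i+j$ on the support of $\Gamma_{g^n}$. That support has dimension $l$, so the class is zero if $j>i$. Thus the matrices $A_n=2^kM(f^n)$ are lower triangular. They satisfy $A_{n+m}\leq A_nA_m$ by Lemma~\ref{LemKey}. By Lemma~\ref{LemTriangular}, the $\mu_j$ exist and $|M(f^n)|^{1/n}$ tends to $\max_j\mu_j$.

Since $\eta\preceq\omega$, Lemma~\ref{LemCompare} gives $|M(f^n)|\leq C\deg_p(f^n)$. Conversely, applying Lemma~\ref{LemKey} twice to $f^n=\id\circ f^n\circ\id$ gives
\[
\deg_p(f^n)\leq4^k\sum_{i,j\in J}(\omega^{k-p}\cdot\alpha_i)\,M(f^n)_{ij}\,(\beta_j\cdot\omega^p)\leq C|M(f^n)|.
\]
This proves that $\lambda_p(f)$ exists and satisfies \eqref{EqMax}.

Finally, let $p\leq e$ and let $\Gamma$ be a component of $\Gamma_{f^n}$. On $\Gamma$ we have $\pr_1^*\omega\preceq\pr_2^*\omega$ by Lemma~\ref{LemKodaira}\,a). By part b) of that lemma, a positive multiple of $\deg_p(f^n|\pi)$ is at least $\pr_1^*(\eta^l\omega^e)\cdot\Gamma\geq\eta^l\cdot\omega^e$. The last number is positive, since $\eta^l$ is represented by a non-zero effective cycle and $\omega$ is ample. So $\deg_p(f^n|\pi)$ is a positive integer.
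\end{proof}

\begin{lemma}\label{LemInvariance}
In the situation of part 2) of Theorem~\ref{Main}, suppose that $\pi_1,\pi_2$ and $\varphi$ are morphisms. Then $\lambda_p(f_1|\pi_1)=\lambda_p(f_2|\pi_2)$, whichever embeddings are used to define the two sides.
\end{lemma}

\begin{proof}
Write $\omega_i,\eta_i$ for the divisors chosen on $X_i$. By Lemma~\ref{LemImage} and the projection formula,
\[
\deg(\varphi)\deg_p(f_1^n|\pi_1)=\big\langle\varphi^*(\eta_1^l\omega_1^{e-p}),\varphi^*\omega_1^p\big\rangle_{f_2^n}.
\]
Lemma~\ref{LemKodaira}\,a) gives $\varphi^*\omega_1\preceq\omega_2\preceq\varphi^*\omega_1$. The morphism $(\pi_2,\pi_1\circ\varphi)$ maps $X_2$ onto the graph of $\psi$, which is generically finite over both $Y_2$ and $Y_1$. Applying the same lemma on that graph and pulling back to $X_2$ gives $\varphi^*\eta_1\preceq\eta_2\preceq\varphi^*\eta_1$. By Lemma~\ref{LemCompare}, the ratio $\deg_p(f_1^n|\pi_1)/\deg_p(f_2^n|\pi_2)$ therefore stays between $1/C$ and $C$.
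\end{proof}

\begin{proof}[Proof of part 1)]
Lemma~\ref{LemInvariance}, with $\varphi$ and $\psi$ the identity maps, shows that $\lambda_p(f|\pi)$ does not depend on the embeddings. Replacing $\omega_X,H,\omega_Y$ by very ample multiples changes the intersection number in part 1) by a constant factor. Since $H\preceq\omega_X\preceq H$, Lemma~\ref{LemCompare} then allows us to take $H=\omega_X$. This is the case treated in Theorem~\ref{ThmLimits}.
\end{proof}

\subsection{The general case}
When $\pi$ is only rational, we define $\lambda_p(f|\pi)$ by carrying $f$ over to the graph $\Gamma_\pi\subset X\times Y$. This is a birational model of $X$ on which $\pi$ is a morphism, and Subsection~\ref{SubRegular} applies to it however singular it is. If $\pi$ is already a morphism, then $\Gamma_\pi\cong X$ and nothing changes.

\begin{proof}[Proof of part 2)]
By definition we may assume that $\pi_1$ and $\pi_2$ are morphisms. Carry $f_2$ and $\pi_2$ over to the graph $\Gamma_\varphi$, which is birational to $X_2$. Now apply Lemma~\ref{LemInvariance} to the two morphisms $\Gamma_\varphi\to X_2$ and $\Gamma_\varphi\to X_1$.
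\end{proof}

Passing to $\Gamma_\pi$ preserves the irreducibility of $f^n$, and by part 2) it preserves $\lambda_p(f)$. So in parts 3) and 4) we may assume that $\pi$ is a morphism.

\begin{proof}[Proof of part 3)]
Suppose that $\Gamma_{f^n}$ is a multiple of a variety. Apply Lemma~\ref{LemHodge} on that variety, with $A=\pr_1^*\omega$, $B=\pr_2^*\omega$ and $\gamma=\eta^l\omega^{e-p-1}\times\omega^{p-1}$. We obtain
\[
\deg_{p-1}(f^n|\pi)\deg_{p+1}(f^n|\pi)\leq2\deg_p(f^n|\pi)^2.
\]
Take $n$-th roots and let $n\to\infty$ through such values.
\end{proof}

\begin{proof}[Proof of part 4)]
Suppose that $\Gamma_{g^n}$ is a multiple of a variety, and let $j\in J$. Every $l$-dimensional class on that variety is a rational multiple of $\Gamma_{g^n}$. Hence
\[
(\pi\times\pi)_*\big((\omega^{e-p+j}\times\omega^{p-j})\cdot\Gamma_{f^n}\big)=c\,\Gamma_{g^n}
\]
for some $c\in\mathbb Q$. Intersecting with $\omega_Y^{l-j}\times\omega_Y^j$ gives $M(f^n)_{jj}=c\deg_j(g^n)$, by \eqref{EqPush}. Intersecting with $\pr_1^*\omega_Y^l$ gives $\deg_{p-j}(f^n|\pi)=c\deg_0(g^n)$. Therefore
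\[
\deg_0(g^n)\,M(f^n)_{jj}=\deg_j(g^n)\deg_{p-j}(f^n|\pi).
\]
By Theorem~\ref{ThmLimits}, the $n$-th roots of all four factors converge. The identity holds for infinitely many $n$, so $\lambda_0(g)\mu_j=\lambda_j(g)\lambda_{p-j}(f|\pi)$. The product formula now follows from \eqref{EqMax}.

If $g=ag'$ with $g'$ a rational map, then $g^n=a^n(g')^n$ is irreducible for all $n$, and $\deg_0((g')^n)=\omega_Y^l$ is constant. Hence $\lambda_j(g)=a\lambda_j(g')$ and $\lambda_0(g)=a$.
\end{proof}

\begin{proof}[Proof of part 5)]
We have $\deg_p(f^n)=(f^n)^*(\omega^p)\cdot\omega^{k-p}\leq C\|(f^n)^*\|$. For the opposite bound, it is enough to show that $|\langle\beta,\alpha\rangle_{f^n}|\leq C\deg_p(f^n)$ when $\alpha$ and $\beta$ run through bases of $N^p_{\mathbb R}(X)$ and $N^{k-p}_{\mathbb R}(X)$. By Lemma~\ref{LemGrass} we may take $\alpha=u^*\sigma$ and $\beta=v^*\sigma'$, where $\sigma,\sigma'$ are Schubert classes on Grassmannians with Pl\"ucker classes $h,h'$. The cycle $Z=(v\times u)_*\Gamma_{f^n}$ is effective. By (ii) and (iii) of Subsection~\ref{SubSmooth},
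\[
0\leq\langle\beta,\alpha\rangle_{f^n}=(\sigma'\times\sigma)\cdot Z\leq\big((h')^{k-p}\times h^p\big)\cdot Z=\big\langle(v^*h')^{k-p},(u^*h)^p\big\rangle_{f^n}.
\]
The divisors $u^*h$ and $v^*h'$ are free and $\preceq\omega$. So the last number is at most $C\deg_p(f^n)$ by Lemma~\ref{LemCompare}.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\section{Complements and an example}\label{SecExt}

\subsection{The definition by alterations}
In \cite{truong}, the degrees for singular $X$ or rational $\pi$ are defined as $\lambda_p(\tau^*f|\pi\circ\tau)/d$. Here $\tau:X'\to X$ is a smooth alteration of degree $d$ such that $\pi\circ\tau$ is a morphism, and $\tau^*f=\tau^{-1}\circ f\circ\tau$, where $\tau^{-1}$ is the transposed correspondence. Since $\tau\circ\tau^{-1}=d\cdot\id$, the map $\tau$ semi-conjugates $\tau^*f$ to $df$. Part 2) of Theorem~\ref{Main} gives $\lambda_p(\tau^*f|\pi\circ\tau)=\lambda_p(df|\pi)=d\lambda_p(f|\pi)$. So the two definitions agree.

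\subsection{Reducible correspondences on the base}
Formula \eqref{EqMax} holds for every $g$; irreducibility was used only to split $\mu_j$ into a product. Without it, part 4) can fail on irreducible varieties (compare \cite[Remark 1.5]{truong}, where an example on reducible varieties is given). Let $\pi:\mathbb P^1\times\mathbb P^1\to\mathbb P^1$ be the first projection, and let $h$ be an endomorphism of $\mathbb P^1$ of degree $d\geq2$. Then $\pi$ semi-conjugates $f=(h\times\id)+(\id\times h)$ to $g=h+\id$, and
\[
f^n=\sum_{i=0}^n\binom ni\,h^i\times h^{n-i},\qquad g^n=\sum_{i=0}^n\binom ni\,h^i.
\]
It follows that $\lambda_2(f)=2d$, $\lambda_0(g)=2$ and $\lambda_1(g)=\lambda_1(f|\pi)=d+1$. Hence
\[
\lambda_0(g)\lambda_2(f)=4d<(d+1)^2=\lambda_1(g)\lambda_1(f|\pi).
\]

\end{document}
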